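\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\title[Cross numbers of long zero-sumfree sequences]{Cross numbers of long zero-sumfree sequences \\ in groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we study a conjecture of B.~Girard on the cross number of long zero-sumfree sequences in a finite Abelian group. It holds in rank two, and it has recently been disproved in every rank $r\ge5$. We prove that, in each rank, only finitely many primes can be responsible for a failure: the conjecture holds for every group of rank $r$ whose order has no prime divisor smaller than a constant $c(r)$. For these groups, and for all groups of rank two, we also weaken the hypothesis on the length. The range we obtain is best possible for $C_n^r$, $r\ge2$. The main tool is a way of changing the characteristic in the polynomial method without any loss.
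\end{abstract}

\maketitle

\section{Introduction}

Let $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$, with $1<n_1\mid\dots\mid n_r$, be a finite Abelian group of rank $r$. For every divisor $d$ of $n_r$, we set $G_d=\{x\in G\mid dx=0\}$. We write $P^-(n)$ for the smallest prime divisor of $n>1$, and $\nu_p$ for the $p$-adic valuation.

\medskip
Given a finite sequence $S$ in $G$, we write $|S|$ for its length and $\Sigma_0(S)$ for the set of the sums of its subsequences, the empty one included. The sequence is \emph{zero-sumfree} if no non-empty subsequence has sum $0$. Its \emph{cross number} is
$$\mathsf{k}(S)=\sum_{g\in S}\frac1{\ord(g)},$$
where, as everywhere below, terms are counted with multiplicity. Let $(e_1,\dots,e_r)$ be a basis of $G$ with $\ord(e_i)=n_i$. The \emph{standard sequence}, made of $n_i-1$ copies of each $e_i$, is zero-sumfree, and its length is
$$\mathsf{d}^*(G)=\sum_{i=1}^r(n_i-1).$$
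In \cite{Girard}, B.~Girard proposed that no zero-sumfree sequence which is at least as long has a larger cross number.

\begin{conjecture}\label{conj}
Every zero-sumfree sequence $S$ in $G$ with $|S|\ge\mathsf{d}^*(G)$ satisfies
\begin{equation}\label{ineq}
\mathsf{k}(S)\le\sum_{i=1}^r\frac{n_i-1}{n_i}.
\end{equation}
\end{conjecture}

For $p$-groups, \eqref{ineq} holds whatever the length of $S$, by a theorem of A.~Geroldinger \cite{Gero}. The cyclic case of the conjecture is elementary, and the main theorem of \cite{Girard} is the following.

\begin{theorem}[\cite{Girard}, Theorem 2.4]\label{old}
Conjecture \ref{conj} holds for all groups of rank two.
\end{theorem}

The sequences concerned by Theorem \ref{old} have since been completely described (see \cite{GGG}, \cite{Reiher} and \cite{Schmid}). In higher rank, the conjecture turned out to be false. G.~Wang proved that, in each rank $r\ge6$, zero-sumfree sequences of length $\mathsf{d}^*(G)$ can have an arbitrarily large cross number (\cite{Wang}, Theorem 5.1). W.~Gao, A.~Geroldinger, G.~Wang and X.~Zeng proved that, for fixed $r$ and large $n$, the longest zero-sumfree sequences in $C_n^r$ have length $r(n-1)$. Yet, when $r\ge5$ and $n\equiv2 \pmod 4$ is large, some of them contain a term of order $n/2$, and thus violate \eqref{ineq} (\cite{GGWZ}, Theorem 1.2 and Proposition 9.2). Related conjectures on the orders of the terms are disproved in \cite{GQW}. To the best of our knowledge, the cases in which Conjecture \ref{conj} has been proved are still those of \cite{Girard}.

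\section{New results and plan of the paper}

We extend Theorem \ref{old} in two directions at once, namely to every rank and to shorter sequences.

\begin{theorem}\label{main}
For every $r\ge1$, there is a constant $c(r)$, with $c(1)=c(2)=2$, having the following property. Let $G$ be a finite Abelian group of rank $r$ with $P^-(|G|)\ge c(r)$. Then Conjecture \ref{conj} holds for $G$.

More precisely, if $G$ is not a $p$-group and $q$ is the second smallest prime divisor of $|G|$, then \eqref{ineq} holds for every zero-sumfree sequence $S$ in $G$ with
$$|S|\ge\mathsf{d}^*(G)-q+2.$$
\end{theorem}

Our second theorem describes the distribution of the orders. No subgroup $G_d$ contains more terms of a long zero-sumfree sequence than of the standard one.

\begin{theorem}\label{main bis}
Let $G$ be a finite Abelian group of rank $r$ with $p=P^-(|G|)\ge c(r)$, and let $S$ be a zero-sumfree sequence in $G$ with $|S|\ge\mathsf{d}^*(G)-p+2$. Then, for every divisor $d$ of $n_r$, the number of terms of $S$ in $G_d$ is at most
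$$\sum_{i\,:\,n_i\mid d}(n_i-1).$$
In particular, the order of every term of $S$ is a multiple of $n_1$.
\end{theorem}

By the counterexamples recalled above, some primes have to be excluded as soon as $r\ge5$. The constant $c(r)$ even has to tend to infinity. Indeed, if $n$ is not a prime power and $r\ge18n$, then $C_n^r$ contains a zero-sumfree sequence longer than $r(n-1)$ (\cite{GGWZ}, Theorem 1.1), and such a sequence violates \eqref{ineq}. The hypothesis on the length in Theorem \ref{main} cannot be weakened either.

\begin{proposition}\label{sharp}
Let $r\ge2$, let $n>1$ be an integer which is not a prime power, and let $q$ be its second smallest prime divisor. Then $C_n^r$ contains a zero-sumfree sequence of length $\mathsf{d}^*(C_n^r)-q+1$ which violates \eqref{ineq}.
\end{proposition}

We prove Proposition \ref{sharp} in Section \ref{sec sharp}. In Section \ref{sec method}, we state a weighted inequality for zero-sumfree sequences, and we reduce it to a statement on a change of characteristic. This statement is proved in Section \ref{sec transfer}, with the help of two algebraic lemmas from Section \ref{sec rounding}. The two main theorems are deduced in Section \ref{sec proofs}. In Section \ref{sec remark}, we indicate what remains open.

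\section{Proof of Proposition \ref{sharp}}\label{sec sharp}

Since we can append $n-1$ copies of each of $e_3,\dots,e_r$, we may assume that $r=2$. Let $p=P^-(n)$, and write $1=a+b$ with $p\mid a$ and $q\mid b$. Let $S$ consist of $n-q-2$ copies of $(1,0)$, of $n-2$ copies of $(0,1)$, and of
$$g_1=(p,a),\qquad g_2=(1-p,1),\qquad g_3=(q,b).$$
The sums $g_2$ and $g_1+g_3$ have second coordinate $1$. The sums $g_1$, $g_3$, $g_1+g_2$, $g_2+g_3$ and $g_1+g_2+g_3$ have first coordinates $p$, $q$, $1$, $q-p+1$ and $q+1$, all in $[1,q+1]$. None of these seven sums can be cancelled by the other terms, so that $S$ is zero-sumfree. Finally, $|S|=2(n-1)-q+1$ and
$$n\,\mathsf{k}(S)\ge(2n-q-4)+p+1+q>2(n-1).\eqno\qed$$

\section{Outline of the method}\label{sec method}

By a \emph{filtration} of $G$, we mean a chain of subgroups $G=H_0\supset H_1\supset\dots\supset H_e=\{0\}$ with $H_{i-1}/H_i\simeq C_{p_i}^{s_i}$, where the $p_i$ are primes, not necessarily distinct, and $s_i\ge1$. We give the \emph{weight} $p_1\cdots p_{i-1}$ to the elements of $H_{i-1}\setminus H_i$, and we denote by $w(S)$ the total weight of a sequence $S$ of non-zero elements. The \emph{capacity} of the filtration is
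$$\sum_{i=1}^e p_1\cdots p_{i-1}\,s_i(p_i-1).$$
Both main theorems will follow from the next one, applied to several filtrations of the same group.

\begin{theorem}\label{weighted}
For every $r\ge1$, there is a constant $c(r)$, with $c(1)=c(2)=2$, having the following property. If a filtration satisfies $s_i\le r$ and $p_i\ge c(r)$ for all $i$, then the weight of every zero-sumfree sequence is at most its capacity.
\end{theorem}

We argue by induction on $e$. The classical inductive method \cite{Olson} extracts disjoint blocks whose sums lie in $H_1$, and this loses too much when $s_1\ge3$. To avoid the loss, we carry along the induction a polynomial vanishing outside $\Sigma_0(S)$. Polynomials were used to exploit overlapping blocks by C.~Pop, G.~Rad and G.~\c{T}urca\c{s} \cite{PRT}, for the quotients $C_2^3$, $C_3^3$, $C_4^3$ and a kernel which is a $p$-group. In order to iterate, we have to turn a polynomial in characteristic $p_2$ into a polynomial in characteristic $p_1$.

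\medskip
Given a family $(g_t)_{t\in R}$ in $\F_p^s$, a vector $u\in\Z^R$ and $y\in\F_p^s$, we set
$$\sigma(u)=\sum_{t\in R}u_tg_t\qquad\text{and}\qquad Z_y(R)=\{x\in\{0,1\}^R\mid\sigma(x)=y\}.$$
For a second family $(h_t)_{t\in R}$, we set $h(u)=\sum_t u_th_t$. We write $|x|=\sum_t x_t$. A polynomial of negative degree is zero.

\begin{proposition}\label{transfer}
For all integers $r,K\ge1$, there is a constant $c$ having the following property. Let $p,\ell\ge c$ be distinct primes, $1\le s,d\le r$ and $0\le j\le K$. Let $(g_t,h_t)_{t\in R}$ be a family in $\F_p^s\times\F_\ell^d$ with
$$|R|\le Kp\qquad\text{and}\qquad \delta_R:=s(p-1)+pj-|R|\le K.$$
Let $P\in\Fb_\ell[X_1,\dots,X_d]$ have degree at most $j$. Suppose that $P(0)\ne0$ and that $P(h(x))=0$ for all $x\in Z_0(R)\setminus\{0\}$.

Then there is $F\in\Fb_p[Y_1,\dots,Y_s]$, of degree at most $\delta_R$ and with $F(0)\ne0$, such that $F(y)=0$ whenever some $b\in\F_\ell^d$ satisfies $P(b+h(x))=0$ for all $x\in Z_y(R)$.
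\end{proposition}

We shall use the Chevalley--Warning argument in the following form.

\begin{lem}\label{CW}
Let $\Psi\in\Fb_p[x_t\mid t\in R]$ have degree at most $D$. Then the function
$$y\longmapsto\sum_{x\in Z_y(R)}(-1)^{|x|}\Psi(x)$$
is given on $\F_p^s$ by a polynomial of degree at most $s(p-1)+D-|R|$.
\end{lem}

\begin{proof}
This is the alternating sum over $\{0,1\}^R$ of $\Psi(x)\prod_{i=1}^s\bigl(1-(\sigma(x)_i-y_i)^{p-1}\bigr)$. Only the monomials involving all the variables $x_t$ contribute to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}, assuming Proposition \ref{transfer}]
Let $p=p_1$, $s=s_1$ and $H=H_1$, and identify $G/H$ with $\F_p^s$. We denote by $\Delta(S)$ the capacity minus $w(S)$, and we use the same notation in $H$, for the filtration $H_1\supset\dots\supset H_e$. A \emph{block} is a non-empty subsequence of the terms of $S$ outside $H$, whose sum lies in $H$. Given disjoint blocks, their sums and the terms of $S$ in $H$ form a zero-sumfree sequence $S'$ in $H$.

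\medskip
Suppose first that $r\le2$. It is classical \cite{Olson} that $s(p-1)+1$ elements of $C_p^s$ contain a non-empty zero-sum subsequence, and that $3p-2$ elements of $C_p^2$ contain one of length at most $p$. Hence, if $b$ is the largest number of disjoint blocks, then $S$ has at most $s(p-1)+pb$ terms outside $H$. This gives $\Delta(S)\ge p\Delta(S')$, and we conclude by induction on $e$.

\medskip
Now let $r\ge3$. By a theorem of N.~Alon and M.~Dubiner \cite{AD}, there is an integer $K=K(r)$ such that, for $s\le r$, any $(K-1)p$ elements of $C_p^s$ contain a non-empty zero-sum subsequence of length at most $p$. We choose $c(r)$ larger than $K$ and than the constant of Proposition \ref{transfer}. We prove the following claim by induction on $e$. It implies that $\Delta(S)\ge0$.

\medskip\noindent
\textbf{Claim.} \emph{If $S$ is zero-sumfree and $\Delta(S)\le K$, then there is a polynomial $F$ over $\Fb_p$, of degree at most $\Delta(S)$, with $F(0)\ne0$ and $F(g+H)=0$ for all $g\in G\setminus\Sigma_0(S)$.}

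\medskip
Extract disjoint blocks of length at most $p$ as long as possible. Let $R$ index the remaining terms outside $H$, so that $|R|<(K-1)p$, and let $j=\Delta(S')$. Every block contributes at least $1$ to the weight of $S'$ in $H$, so this weight is at least $(w(S)-|R|)/p$. In other words,
$$\delta_R=s(p-1)+pj-|R|\le\Delta(S)\le K.$$
In particular $j\le K$. Let $\ell=p_2$, and let $\lambda:H\to H/H_2=\F_\ell^d$ be the projection. By induction, $j\ge0$, and there is a polynomial $P$ of degree at most $j$, with $P(0)\ne0$, vanishing on $\lambda(H\setminus\Sigma_0(S'))$. (If $e=1$, then $j=0$, and we take $\ell=p$, $d=0$ and $P=1$.)

For $x\in\{0,1\}^R$, let $\sigma_G(x)\in G$ be the sum of the selected terms. If $g\notin\Sigma_0(S)$ and $x\in Z_{g+H}(R)$, or if $g=0$ and $x\in Z_0(R)\setminus\{0\}$, then $g-\sigma_G(x)$ lies in $H\setminus\Sigma_0(S')$. In both cases, we obtain
\begin{equation}\label{vanish}
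P\bigl(\lambda(g-\sigma_G(x))\bigr)=0.
\end{equation}

\medskip
\textbf{Case 1.} $\ell\ne p$. Then $\lambda$ extends to $G$ by $g\mapsto p^{-1}\lambda(pg)$. The claim follows from \eqref{vanish} and Proposition \ref{transfer}, with $h=-\lambda\circ\sigma_G$ and $b=\lambda(g)$.

\medskip
\textbf{Case 2.} $\ell=p$. Here we use a classical device (compare \cite{Wilson}). As $p^2$ kills $G/H_2$, each map $p\lambda_i:H\to\Z/p^2\Z$ extends to a homomorphism $\mu_i$ on $G$. Let $a_{it}\ge0$ represent the value of $-\mu_i$ on the term indexed by $t$, and set
$$\rho_i(x)=\binom{\sum_ta_{it}x_t}{p}\bmod p.$$
On $\{0,1\}^R$, this is a polynomial of degree at most $p$. By Lucas' theorem, it is the digit of $p$ in the expansion of $\sum_ta_{it}x_t$ in base $p$. Hence $\rho(x)-\lambda(g-\sigma_G(x))$ is constant on $Z_{g+H}(R)$. On this set, $P(\rho(x))$ thus differs from $P(\lambda(g-\sigma_G(x)))$ by a polynomial of degree at most $p(j-1)$. Since $\delta_R<p$, Lemma \ref{CW} shows that
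$$F(g+H):=\sum_{x\in Z_{g+H}(R)}(-1)^{|x|}P(\rho(x))=\sum_{x\in Z_{g+H}(R)}(-1)^{|x|}P\bigl(\lambda(g-\sigma_G(x))\bigr),$$
and that $F$ has degree at most $\delta_R$. The claim follows from \eqref{vanish}.
\end{proof}

\section{Two lemmas on lifting the Frobenius map}\label{sec rounding}

When $\ell\ne p$, we need a substitute for the map $\rho$ of Case 2. It has to divide certain linear forms by $p$, for many subspaces at once, up to an error of small degree. It is essential that the bound on this degree does not depend on the number of subspaces.

\medskip
Let $(g_t)_{t\in B}$ be a finite family in $V=\F_p^s$, and let $\cC$ be a partition of $B$. We identify a subset $J\subseteq\cC$ with the union of its members, and we write $V_J$ for the span of the $g_t$ with $t\in J$. The \emph{closure} of $J$ is the set of all $C\in\cC$ such that $V_{\{C\}}\subseteq V_J$. An intersection of closed sets is closed. Since $\dim V_J$ increases strictly with the closed set $J$, every intersection of closed sets is already the intersection of at most $s$ of them.

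We set $M=\lfloor p/(s^2+1)\rfloor$ and assume that $M\ge2$. For a monomial $x^\alpha$ in the variables $(x_t)_{t\in B}$, let $\cS(\alpha)$ be the family of the closed sets $J$ such that $x^\alpha$ has degree less than $M$ in the variables outside $J$. Let $J(\alpha)$ be the intersection of this family. It can only grow with $\alpha$, so that
$$\cG=\bigoplus_\alpha V_{J(\alpha)}\,x^\alpha$$
is an $\F_p[x]$-submodule of $V[x]$. We let $\mathbf{A}=\F_p[Y_1,\dots,Y_s]$ act on $\F_p[x]$-modules through $Y_i\mapsto\sigma(x)_i$, and we set $\m=(Y_1,\dots,Y_s)$. The first lemma is a uniform Artin--Rees estimate (see \cite{Huneke} for this circle of ideas).

\begin{lem}\label{AR}
One has $\cG\cap\m^pV[x]\subseteq\m^M\cG$.
\end{lem}

\begin{proof}
Say that an $\mathbf{A}$-module $\cM$ is \emph{$(i,a)$-null} if the natural map
$$\Tor_i^{\mathbf{A}}(\mathbf{A}/\m^{m+a},\cM)\to\Tor_i^{\mathbf{A}}(\mathbf{A}/\m^{m},\cM)$$
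is zero for every $m\ge1$. This property passes to direct sums. An extension of an $(i,a)$-null module by an $(i,a')$-null module is $(i,a+a')$-null.

A quotient of $\mathbf{A}$ by independent linear forms is $(i,1)$-null for all $i\ge1$. Indeed, the groups in question are the Koszul homology groups of these forms on $\mathbf{A}/\m^{m+1}$ and on $\mathbf{A}/\m^{m}$. The Koszul complex on $\mathbf{A}$ has no homology for $i\ge1$. Hence the first group is represented by cycles whose coefficients have degree $m$, and these vanish modulo $\m^m$. For $J\subseteq\cC$, the module $\F_p[x]/(x_t\mid t\notin J)$ is free over such a quotient, so it is $(i,1)$-null too.

Given a family $\cS$ of closed sets, let $\mathcal{N}_\cS$ be the quotient of $\F_p[x]$ by the monomials $x^\alpha$ with $\cS\not\subseteq\cS(\alpha)$. Let $J$ be the intersection of $\cS$, and $\mathfrak{p}=(x_t\mid t\notin J)$. Since $J$ is the intersection of at most $s$ members of $\cS$, one has $\mathfrak{p}^{sM}\mathcal{N}_\cS=0$. Moreover, each $\mathfrak{p}^a\mathcal{N}_\cS/\mathfrak{p}^{a+1}\mathcal{N}_\cS$ is free over $\F_p[x]/\mathfrak{p}$. Thus $\mathcal{N}_\cS$ is $(i,sM)$-null for all $i\ge1$.

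Now consider a system of vector spaces $\cM_\cS$, indexed by the families of closed sets, with compatible linear maps $\cM_\cS\to\cM_{\cS'}$ for $\cS\supseteq\cS'$. It defines an $\F_p[x]$-module $\cM=\bigoplus_\alpha\cM_{\cS(\alpha)}x^\alpha$, and we call such modules \emph{special}. The injections $\cM_\cS\to\bigoplus_{\cS'\subseteq\cS}\cM_{\cS'}$ yield an exact sequence
$$0\to\cM\to\bigoplus_{\cS'}\cM_{\cS'}\otimes\mathcal{N}_{\cS'}\to\cM'\to0,$$
in which $\cM'$ is special again. Since $\Tor^{\mathbf{A}}_{s+1}=0$, the long exact sequence and a descending induction on $i$ show that every special module is $(i,(s+1-i)sM)$-null for $1\le i\le s+1$.

The module $V[x]/\cG$ is special, hence $(1,s^2M)$-null. The kernel of the map $\cG/\m^m\cG\to V[x]/\m^mV[x]$ is the image of $\Tor_1^{\mathbf{A}}(\mathbf{A}/\m^m,V[x]/\cG)$. As $p\ge M+s^2M$, the lemma follows.
\end{proof}

For a vector $u$ indexed by $B$, we set $\n(u)=\bigl(\sum_{t\in C}u_t\bigr)_{C\in\cC}$. Let $U_J$ be the space of the vectors $u\in\F_p^B$ which are supported on $J$ and satisfy $\sigma(u)=0$.

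\begin{lem}\label{rounding}
For each closed set $J$, let $K_J$ be a subgroup of $\Z^\cC$ whose reduction modulo $p$ contains $\n(U_J)$. Suppose that $K_J\subseteq K_{J'}$ whenever $J\subseteq J'$. Then there is a polynomial map $\rho:\F_p^B\to\F_p^\cC$, of degree at most $p$ and with $\rho(0)=0$, having the following property.

For every $x^0\in\Z^B$, there is a polynomial map $\gamma$ of degree at most $p-M+1$, which is zero if $x^0=0$, such that
$$\theta\cdot\bigl(\rho(x)+\gamma(x)\bigr)\equiv\frac{\theta\cdot\n(x-x^0)}p\pmod p$$
for every closed set $J$, every $\theta\in\Z^\cC$ orthogonal to $K_J$, and every $x\in\{0,1\}^B$ such that $x-x^0$ reduces to an element of $U_J$.
\end{lem}

\begin{proof}
The element $\sum_tx_t^pg_t=(\sigma(x)_1^p,\dots,\sigma(x)_s^p)$ lies in $\cG\cap\m^pV[x]$. By Lemma \ref{AR}, it equals $\sum_tG_tg_t$, where $G_t$ is a linear combination of products $\sigma(x)^\beta x^\alpha$ with $|\beta|=M$, $|\alpha|=p-M$ and $t\in J(\alpha)$. It follows that the coefficient of any monomial $x^\alpha$ in the vector $(x_t^p-G_t)_{t\in B}$ belongs to $U_{J(\alpha)}$. We lift its image under $\n$ to some $\kappa_\alpha\in K_{J(\alpha)}$. We also lift each $G_t$ to $\tilde G_t\in\Z[x]$, by lifting the linear forms $\sigma(x)_i$ and the coefficients of the combination. The map
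$$\varphi=\n\bigl((\tilde G_t)_t\bigr)+\sum_{|\alpha|=p}\kappa_\alpha x^\alpha$$
is homogeneous of degree $p$, and is congruent to $\n((x_t^p)_t)$ modulo $p$.

Fix $J$ and $\theta$ as in the statement. Let $I\subseteq\F_p[x]$ be the ideal generated by the linear forms vanishing on $U_J$. It contains $\theta\cdot\n(x)$, the $\sigma(x)_i$, and the $x_t$ with $t\notin J$. Its preimage in $\Z_{(p)}[x]$ is $\tilde I=(p,z_1,\dots,z_a)$, where $z_1,\dots,z_a$ are part of a system of linear coordinates. If $J\in\cS(\alpha)$, then $\kappa_\alpha\in K_J$ and $\theta\cdot\kappa_\alpha=0$. Otherwise, $x^\alpha\in\tilde I^M$. Therefore the polynomial
$$p\,\omega(x):=\theta\cdot\varphi(x)-(\theta\cdot\n(x))^p,$$
which is divisible by $p$, lies in $\tilde I^M$. In these coordinates, its monomials of degree less than $M-1$ in $z_1,\dots,z_a$ have coefficients divisible by $p^2$. Thus
\begin{equation}\label{omega}
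\omega\bmod p\ \in\ I^{M-1}.
\end{equation}

For $x\in\Z^B$, set $\tilde\rho(x)=(\n(x)-\varphi(x))/p\in\Z^\cC$. On $\{0,1\}^B$, it agrees with the integral polynomial map $(\n((x_t^p)_t)-\varphi(x))/p$, whose reduction we take as $\rho$. Consider also the integral polynomial map
$$\chi(u)=\frac{\varphi(x^0+u)-\varphi(x^0)-\varphi(u)}p.$$
Modulo $p$ and $I$, in the variables $u$, one has $\theta\cdot\chi(u)\equiv\omega(x^0+u)-\omega(x^0)$. By \eqref{omega}, this is congruent to a polynomial of degree at most $p-M+1$. Let $\chi_0$ be the part of $\chi$ of degree at most $p-M+1$. As $I$ is homogeneous, $\theta\cdot\chi$ and $\theta\cdot\chi_0$ agree on $U_J$.

We set $\gamma(x)=\chi_0(x-x^0)-\tilde\rho(x^0)$, which depends neither on $J$ nor on $\theta$. For $x$ as in the statement and $u=x-x^0$, we obtain, modulo $p$,
$$\theta\cdot(\rho(x)+\gamma(x))\equiv\theta\cdot\bigl(\tilde\rho(x)-\tilde\rho(x^0)+\chi(u)\bigr)=\theta\cdot\tilde\rho(u)=\frac{\theta\cdot\n(u)}p-\frac{(\theta\cdot\n(u))^p}p-\omega(u).$$
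The last two terms are divisible by $p$, and the proof is complete.
\end{proof}

\section{Proof of Proposition \ref{transfer}}\label{sec transfer}

Suppose that the proposition fails for some $r$ and $K$. We take a sequence of counterexamples in which $s$, $d$ and $j$ are constant and $\min(p,\ell)\to\infty$, and we work in their ultraproduct along a non-principal ultrafilter. Thus $p$ and $\ell$ are infinite primes. Subsets of $R$, as well as subspaces of $\F_p^s$ and $\F_\ell^d$, are always understood to be internal, and $\Z$ now denotes the standard integers. A subset of $R$ is \emph{negligible} if its size is $o(p)$. By \L o\'s' theorem, we get a contradiction as soon as we construct an internal polynomial $F$ with the required properties.

\subsection{Components}
We call $C\subseteq R$ a \emph{component} if it is not negligible and if there are affine subspaces $g_C+W_C$ of $\F_p^s$ and $h_C+W'_C$ of $\F_\ell^d$ with the following properties. They contain all the $g_t$, respectively all the $h_t$, with $t\in C$, and each of their proper affine subspaces does so only for a negligible set of $t\in C$. This notion is in the spirit of D.~Zakharov's decomposition \cite{Zakharov}.

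Every non-negligible set contains a component: it suffices to take a pair of affine subspaces of least total dimension capturing a non-negligible part of it. Choose disjoint components one after the other, the standard part of $|C|/p$ being each time at least half of the supremum available. Given a standard $\varepsilon>0$, at most $\varepsilon p$ indices are left after finitely many steps. For otherwise, by countable saturation, a non-negligible set would avoid all the components chosen, whereas the ratios $|C|/p$ tend to $0$.

We apply this with $\varepsilon=1/(4s^2+4)$. Let $\cC$ be the finite set of the components chosen, $B$ their union, and $T=R\setminus B$. Then
\begin{equation}\label{delta}
\delta:=s(p-1)+pj-|B|=\delta_R+|T|\le K+\varepsilon p.
\end{equation}
We use the notation of Section \ref{sec rounding} for this partition of $B$, and we identify the elements of $\{0,1\}^B$ with subsets of $B$. The next lemma adapts the expansion argument of \cite{AD} (see also \cite{Zakharov}).

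\begin{lem}\label{cover}
Let $X$ and $X'$ be disjoint non-negligible subsets of $C\in\cC$. Then every element of $W_C$ has the form $\sigma(D')-\sigma(D)$, with $D\subseteq X$, $D'\subseteq X'$ and $|D|=|D'|$.
\end{lem}

\begin{proof}
We may assume that $a=\dim W_C\ge1$. We choose disjoint pairs $(t,t')\in X\times X'$ one at a time, and we let $A$ be the set of the subsums of the differences $g_{t'}-g_t$ chosen so far, $0$ included. It suffices to reach $|A|>p^a/2$. Indeed, after splitting $X$ and $X'$ into halves, we obtain two such sets, and their sum is $W_C$.

The function $\beta(w)=|(A+w)\setminus A|$ is even and subadditive. We always choose an unused pair maximizing $\beta(g_{t'}-g_t)$, so that $|A|$ increases by this maximum $\beta_0$. For unused $t,t''\in X$, one has $\beta(g_t-g_{t''})\le2\beta_0$. As long as $|A|\le p^a/2$ and at most half of $X$ and of $X'$ has been used, we have two lower bounds for $\beta_0$.

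First, the differences $g_t-g_{t''}$ contain a basis of $W_C$. Let $m=\lceil(2|A|)^{1/a}\rceil\le p$. On the $m^a$ combinations of this basis with coefficients in $[0,m-1]$, the mean of $\beta$ is at least $|A|-|A|^2/m^a\ge|A|/2$. Hence $\beta_0\ge|A|/(4am)$, so that $|A|^{1/a}$ grows by at least a positive standard constant at each step.

Second, let $\kappa\in(0,1/2)$ be standard, and consider $w=i(g_t-g_{t''})$, where $i\in[1,\lceil\kappa p\rceil]$ and the unused $t,t''\in X$ are uniform and independent. Let $f$ be a non-zero linear form on $W_C$. As $C$ is a component, $f(g_t-g_{t''})$ takes each value with probability $o(1)$. Summing the geometric series in $i$, we find that $e^{2\pi\sqrt{-1}f(w)/p}$ has mean $o(1)$. By Parseval's identity, the mean of $|A\cap(A+w)|$ is at most $|A|^2/p^a+o(|A|)\le2|A|/3$. Hence $\beta_0\ge|A|/(6\lceil\kappa p\rceil)$.

By the first bound, $|A|\ge(\kappa p)^a$ after $O(\kappa p)$ steps. By the second one, $|A|>p^a/2$ after $O(\kappa p\log(1/\kappa))$ further steps. The implied constants depend on $a$ only, so it remains to choose $\kappa$ small enough.
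\end{proof}

For $J\subseteq\cC$, let $W_J=\sum_{C\in J}W_C$, and let $L_J$ be the group of the internal integer vectors $(v_C)_{C\in J}$ such that $\sum v_Cg_C\in W_J$. We define two standard lattices:
$$\Lambda_J=\{\theta\in\Z^J\mid\theta\cdot L_J\equiv0\bmod p\},\qquad K_J=\{z\in\Z^J\mid\Lambda_J\cdot z=0\}\subseteq\Z^\cC.$$
As $p$ is infinite, $\Lambda_J$ is a direct summand of $\Z^J$. Thus $\Lambda_J$ and $K_J$ are the orthogonals of each other, and remain so modulo $p$. If $J\subseteq J'$, then $L_J\subseteq L_{J'}$, whence $K_J\subseteq K_{J'}$. Also, $\n(U_J)$ lies in the reduction of $L_J$, hence in that of $K_J$. Consequently, the $K_J$ satisfy the hypotheses of Lemma \ref{rounding}.

\medskip\noindent
\textbf{Fact 1.} \emph{For every $\xi\in K_J\otimes\mathbb{R}$, there is $v\in L_J$ with $v=p\xi+o(p)$. Any such $v$ is orthogonal to $\Lambda_J$.}

\medskip
Indeed, the standard parts of the finite vectors of $L_J/p$ form a closed subgroup of $\mathbb{R}^J$ containing $\Z^J$. Since $\theta\cdot L_J$ is either $0$ or $\F_p$ modulo $p$, the annihilator of this subgroup is $\Lambda_J$. By duality, the subgroup contains $K_J\otimes\mathbb{R}$. Finally, for $\theta\in\Lambda_J$, the integer $\theta\cdot v$ is both $o(p)$ and divisible by $p$.

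\medskip
We say that $x\in\{0,1\}^B$ is \emph{balanced} on $C$ if neither $C\cap x$ nor $C\setminus x$ is negligible. We set $h^\sharp(v)=\sum_Cv_Ch_C$, and we let $E_J$ be the subspace of $\F_\ell^d$ spanned by $h^\sharp(K_J)$ and by the $W'_C$ with $C\in J$. Note that, for an integer vector $u$ supported on $J$,
\begin{equation}\label{hu}
h(u)\in h^\sharp(\n(u))+\sum_{C\in J}W'_C,\qquad\text{so that $h(u)\in E_J$ if $\Lambda_J\cdot\n(u)=0$.}
\end{equation}

\begin{lem}\label{closure}
Let $Z$ be $Z_y(B)$ or $Z_y(B)\setminus\{0\}$, and let $P'$ be a polynomial over $\Fb_\ell$, of degree at most $j$, vanishing on $h(Z)$. Let $x\in Z$, and let $J$ be the closure of the set $J'$ of the components on which $x$ is balanced. Then $P'$ vanishes on $h(x)+E_J$.
\end{lem}

\begin{proof}
We may assume that $J\ne\emptyset$. We first reduce to the case $J'=J$. For each $\theta\in\Lambda_J$, there is a linear form $f$ on $\F_p^s$ such that $f(g_t)\equiv\theta_C$ for all $t\in C\in J$. If $\theta$ vanishes on $J'$, then $f$ vanishes on $V_{J'}=V_J$, and so $\theta=0$. Hence $K_J\otimes\mathbb{R}$ projects onto $\mathbb{R}^{J\setminus J'}$. By Fact 1, we can choose $v\in L_J$, orthogonal to $\Lambda_J$, such that $\n(x)+v=\n(x')$ for some $x'$ which is balanced on every $C\in J$ and equal to $x$ outside $J$. Then $\sigma(x')-y\in W_J$, and Lemma \ref{cover} allows us to achieve $\sigma(x')=y$ without changing $\n(x')$. By \eqref{hu}, $h(x'-x)\in E_J$, so we can replace $x$ by $x'$.

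A \emph{reservoir} is a subset of $J$ which meets both $C\cap x$ and $C\setminus x$ in a non-negligible set, for every $C\in J$. A \emph{move} is a vector $u$ with $x+u\in\{0,1\}^B$. It is \emph{neutral} if $\n(u)=0$, and it is a \emph{relation} if $\sigma(u)=0$. Let $\Omega$ be a reservoir of size at most $\eta p$, where $\eta>0$ is standard and small. A relation $u$ in $\Omega$ has $\n(u)\in L_J$, and this vector is so short that it is orthogonal to a basis of $\Lambda_J$. Hence $h(u)\in E_J$.

We claim that these vectors $h(u)$ span $E_J$. Let $\lambda$ be a linear form vanishing on all of them, and split $\Omega$ into reservoirs $\Omega_1,\Omega_2,\Omega_3$. By Lemma \ref{cover}, each $w\in W_J$ equals $\sigma(u)$ for a neutral move $u$ in $\Omega_i$, and we set $\lambda_i(w)=\lambda(h(u))$. Whatever the choices of the moves,
$$w_1+w_2+w_3=0\quad\Longrightarrow\quad\lambda_1(w_1)+\lambda_2(w_2)+\lambda_3(w_3)=0.$$
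Thus the $\lambda_i$ are well defined, vanish at $0$, coincide, and are additive. As $p\ne\ell$, they are zero. Considering the neutral moves involving two indices, we see that $\lambda(h_t)$ is constant on $C\cap\Omega_1$. Therefore $\lambda$ vanishes on $W'_C$ for all $C\in J$. Next, every $v\in L_J$ with $\|v\|/p$ small enough equals $\n(u)$ for a move $u$ in $\Omega_1$, which a neutral move in $\Omega_2$ completes into a relation. By \eqref{hu}, $\lambda(h^\sharp(v))=0$. For $z\in K_J$, Fact 1 shows that $pz\in L_J$ is a finite sum of such vectors $v$. Hence $\lambda(h^\sharp(z))=0$, and the claim follows.

Suppose now that the polynomial $w\mapsto P'(h(x)+w)$ is non-zero on $E_J$, of degree $a\le j$. As $\ell>j$, its $a$-th iterated difference is a non-zero $a$-linear form on $E_J$. Take $a$ disjoint small reservoirs. By the claim, we can choose a relation $u_i$ in the $i$-th one so that this form is non-zero at $(h(u_1),\dots,h(u_a))$. But all the points $x+\sum_{i\in I}u_i$ lie in $Z$, which is a contradiction.
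\end{proof}

\subsection{The polynomial}
In the ultraproduct, $\Fb_\ell$ and $\Fb_p$ are algebraically closed fields of characteristic $0$ and of cardinality $2^{\aleph_0}$. We fix an (external) isomorphism between them. If $Q$ is a polynomial of degree at most $j$ over $\Fb_\ell$ in the variables $(\xi_C)_{C\in\cC}$, then its image $\widehat Q$ over $\Fb_p$ has finitely many coefficients, so it is internal. Let $\rho$ be given by Lemma \ref{rounding}, and define
$$Q_0(\xi)=P\bigl(p\,h^\sharp(\xi)\bigr),\qquad F_B(y)=\sum_{x\in Z_y(B)}(-1)^{|x|}\,\widehat Q_0(\rho(x)).$$
By Lemma \ref{CW}, $F_B$ is an internal polynomial of degree at most $\delta$.

\begin{lem}\label{key}
One has $F_B(0)\ne0$. Moreover, $F_B(y)=0$ whenever some $b\in\F_\ell^d$ satisfies $P(b+h(x))=0$ for all $x\in Z_y(B)$.
\end{lem}

\begin{proof}
For the second assertion, let $Z=Z_y(B)$. For the first one, let $y=0$, $b=0$ and $Z=Z_0(B)\setminus\{0\}$. In both cases, $P(b+h(x))=0$ on $Z$. For a polynomial $\psi$, we set
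$$\mathcal{E}(\psi)=\sum_{x\in Z}(-1)^{|x|}\,\psi(x)\,\widehat Q_0(\rho(x)).$$
Since $\widehat Q_0(\rho(0))=\widehat Q_0(0)\ne0$, it suffices in both cases to prove that $\mathcal{E}(1)=0$. Assume the contrary.

\medskip
\textbf{Step 1.} We construct a polynomial $\psi$ of degree at most $\varepsilon p$, with $\mathcal{E}(\psi)\ne0$, and an integer vector $x^0$, with $\sigma(x^0)=y$ and $\n(x^0)=O(p)$, such that
\begin{equation}\label{dichotomy}
\text{if $\psi(x)\ne0$ and $C\in\cC$, then $x$ is balanced on $C$ or equal to $x^0$ on $C$.}
\end{equation}

Fix an integer $\tau$ which is not $o(p)$, with $2\tau|\cC|\le\varepsilon p$ and $2\tau<|C|$ for all $C$. Consider the pairs of disjoint sets $A,A'\subseteq B$, each having at most $\tau$ elements in every component, for which
$$\psi_0=\prod_{t\in A}x_t\prod_{t\in A'}(1-x_t)$$
satisfies $\mathcal{E}(\psi_0)\ne0$. We choose one with $|A|+|A'|$ maximal. The set $C^\circ=C\setminus(A\cup A')$ is non-empty, and $x_t+(1-x_t)=1$. By maximality, at least one of $|A\cap C|$ and $|A'\cap C|$ is therefore equal to $\tau$. Let $J_0$ be the set of the components for which both are.

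Let $C\notin J_0$ and $t\in C^\circ$. If $|A\cap C|<\tau$, we set $\zeta_t=x_t$ and $\tau_C=\tau-|A\cap C|$. Otherwise, we set $\zeta_t=1-x_t$ and $\tau_C=\tau-|A'\cap C|$. We define
$$\psi=\psi_0\prod_{C\notin J_0}\ \sum_{D\subseteq C^\circ,\ |D|\le\tau_C}(-1)^{|D|}\prod_{t\in D}\zeta_t.$$
Its degree is at most $2\tau|\cC|$, and $\mathcal{E}(\psi)=\mathcal{E}(\psi_0)$ by maximality. Let $x^1\in\{0,1\}^B$ be zero on $J_0$ and, outside $J_0$, be determined by $x_t=1$ on $A$, $x_t=0$ on $A'$, and $\zeta_t=0$ elsewhere. The factor of $\psi$ indexed by $C$ vanishes when the number of $t\in C^\circ$ with $\zeta_t=1$ lies in $[1,\tau_C]$. So, if $\psi(x)\ne0$, then either $x$ has at least $\tau$ ones and $\tau$ zeros on $C$, or $C\notin J_0$ and $x=x^1$ on $C$.

Let $f$ be a linear form vanishing on $V_{J_0}$. At the points of $Z$ where $\psi_0\ne0$, one has $f(y-\sigma(x^1))=\sum_t\pm f(g_t)\zeta_t$, with fixed signs. By maximality again,
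$$f(y-\sigma(x^1))\,\mathcal{E}(\psi_0)=\sum_t\pm f(g_t)\,\mathcal{E}(\psi_0\zeta_t)=0.$$
Hence $y-\sigma(x^1)\in V_{J_0}$. We obtain $x^0$ from $x^1$ by replacing at most $s$ coordinates in $J_0$ by suitable integers in $[0,p-1]$. Note that if $A=\emptyset$, then $J_0=\emptyset$ and $x^0=0$.

\medskip
\textbf{Step 2.} Let $\gamma$ be the map attached to $x^0$ by Lemma \ref{rounding}, and let
$$Q(\xi)=P\bigl(b+h(x^0)+p\,h^\sharp(\xi)\bigr).$$
We show that
\begin{equation}\label{zero}
\psi(x)\,\widehat Q\bigl(\rho(x)+\gamma(x)\bigr)=0\qquad\text{for all }x\in Z.
\end{equation}
Suppose that $\psi(x)\ne0$, and let $J$ be as in Lemma \ref{closure}. By \eqref{dichotomy}, $u=x-x^0$ is supported on $J$. Also $\sigma(u)=0$, so that $\n(u)\in L_J$. As $\n(u)=O(p)$, the map $\theta\mapsto\theta\cdot\n(u)/p$ is a homomorphism from $\Lambda_J$ to $\Z$. Hence there is a standard $z\in\Z^J$ such that $\n(u)-pz$ is orthogonal to $\Lambda_J$.

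On the one hand, \eqref{hu} gives $h(x)\in h(x^0)+p\,h^\sharp(z)+E_J$. By Lemma \ref{closure}, $Q$ vanishes on the set $z+K_J$ of standard integer points. So does $\widehat Q$, which therefore vanishes on $z+K_J\otimes\Fb_p$. On the other hand, Lemma \ref{rounding} gives $\theta\cdot(\rho(x)+\gamma(x))\equiv\theta\cdot z$ for all $\theta\in\Z^\cC$ orthogonal to $K_J$. That is, $\rho(x)+\gamma(x)\in z+K_J\otimes\F_p$, which proves \eqref{zero}.

\medskip
\textbf{Step 3.} If we are proving the first assertion and $A=\emptyset$, then $\gamma=0$ and $Q=Q_0$, so that \eqref{zero} gives $\mathcal{E}(\psi)=0$. In all other cases, $\psi$ vanishes on $Z_y(B)\setminus Z$, and \eqref{zero} gives
$$\mathcal{E}(\psi)=\sum_{x\in Z_y(B)}(-1)^{|x|}\,\psi(x)\Bigl(\widehat Q_0(\rho(x))-\widehat Q(\rho(x)+\gamma(x))\Bigr).$$
The polynomials $Q$ and $Q_0$ have the same homogeneous part of degree $j$. Hence the last factor has degree at most $pj-M+1$. By Lemma \ref{CW}, the sum vanishes as soon as $\delta+\varepsilon p-M+1<0$. This holds by \eqref{delta}, because $M=\lfloor4\varepsilon p\rfloor$. In every case $\mathcal{E}(\psi)=0$, which contradicts Step 1.
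\end{proof}

\begin{proof}[End of the proof of Proposition \ref{transfer}]
We set
$$F(y)=\sum_{x'\in\{0,1\}^T}(-1)^{|x'|}F_B(y-\sigma(x')).$$
This is a $|T|$-fold finite difference of $F_B$, so its degree is at most $\delta-|T|=\delta_R$. If $P(b+h(x))=0$ on $Z_y(R)$, then $P(b+h(x')+h(x))=0$ for all $x\in Z_{y-\sigma(x')}(B)$. By Lemma \ref{key}, every term of $F(y)$ is zero. For $y=0$ and $b=0$, the same argument applies to all the terms with $x'\ne0$. Thus $F(0)=F_B(0)\ne0$.
\end{proof}

\section{Proofs of the two main theorems}\label{sec proofs}

In this section, $c(r)$ is the constant of Theorem \ref{weighted}, the group $G$ has rank $r$ and satisfies $P^-(|G|)\ge c(r)$, and $S$ is a zero-sumfree sequence in $G$. We write $S_d$ for the subsequence of its terms lying in $G_d$. For every term $g$, we fix integers $x_k(g)$ such that $g=\sum_kx_k(g)e_k$.

\begin{lem}\label{chain}
Let $\mathcal{D}$ be a set of divisors of $n_r$, totally ordered by divisibility. Let $a_1,\dots,a_r$ be such that $a_r=1$ and $a_k,a_kn_k\in\mathcal{D}$ for all $k$. For every term $g$ of $S$, let $m(g)\in\mathcal{D}$ divide all the integers $a_kx_k(g)$. Then
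$$\sum_{g\in S}m(g)\le\sum_{k=1}^ra_k(n_k-1).$$
\end{lem}

\begin{proof}
Refine $\mathcal{D}$ into a chain $1=m_0\mid\dots\mid m_e=n_r$ with prime ratios $p_i=m_i/m_{i-1}$. Let $H_i$ be the set of the elements $\sum x_ke_k$ such that $m_i\mid a_kx_k$ for all $k$. Then $H_{i-1}/H_i\simeq C_{p_i}^{s_i}$, where $s_i\in[1,r]$ is the number of $k$ with $a_k<m_i\le a_kn_k$. The capacity of this filtration is
$$\sum_is_i(m_i-m_{i-1})=\sum_k(a_kn_k-a_k),$$
and $g$ has weight at least $m(g)$. It remains to apply Theorem \ref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main bis}]
For $d=n_r$, we apply Lemma \ref{chain} with all the $a_k$ and $m(g)$ equal to $1$. Now let $d\ne n_r$. Let $i$ be minimal with $n_i\nmid d$, let $\pi$ be a prime with $\nu_\pi(n_i)>\nu_\pi(d)$, and let $D=\sum_{k<i}(n_k-1)$. Then $\pi n_k\mid n_i$ for $k<i$, and $\pi\mid x_k(g)$ for $k\ge i$ and $g\in S_d$. We can thus apply Lemma \ref{chain} with
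$$\mathcal{D}=\{1,\pi,\pi n_1,\dots,\pi n_{i-1},n_i,\dots,n_r\},$$
with $a_k=\pi$ for $k<i$ and $a_k=1$ for $k\ge i$, and with $m(g)=\pi$ on $S_d$ and $m(g)=1$ elsewhere. We obtain $|S|+(\pi-1)|S_d|\le\mathsf{d}^*(G)+(\pi-1)D$, that is
\begin{equation}\label{count}
|S_d|\le D+\frac{\mathsf{d}^*(G)-|S|}{\pi-1}.
\end{equation}
If $|S|\ge\mathsf{d}^*(G)-p+2$, the last fraction is less than $1$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=P^-(|G|)$. If $G$ is not a $p$-group, we assume that $\mathsf{d}^*(G)-|S|\le q-2$. Write $n_k=p^{v_k}n'_k$ with $p\nmid n'_k$, and set $u(g)=p^{-\nu_p(\ord(g))}$. Below, $d$ runs over the divisors of $n_r$ which are multiples of $p^{v_r}$. Denoting Euler's function by $\phi$, one has
$$\frac1{\ord(g)}=u(g)\sum_{d\,:\,g\in G_d}\frac{\phi(n_r/d)}{n'_r}.$$
We apply this identity both to $S$ and to the standard sequence. It then suffices to prove that, for each such $d$,
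\begin{equation}\label{goal}
\sum_{g\in S_d}u(g)\le\sum_{k\,:\,n_k\mid d}p^{-v_k}(n_k-1).
\end{equation}
We shall use the fact that $\nu_p(x_k(g))\ge v_k-\nu_p(\ord(g))$.

\medskip
\textbf{Case 1.} $d=n_r$. We apply Lemma \ref{chain} with $a_k=p^{v_r-v_k}$, $m(g)=p^{v_r}u(g)$ and
$$\mathcal{D}=\{1,p,\dots,p^{v_r},p^{v_r}n'_1,\dots,p^{v_r}n'_r\}.$$
This gives exactly \eqref{goal}.

\medskip
\textbf{Case 2.} $d\ne n_r$. Let $i$, $\pi$ and $D$ be as in the previous proof. Then $\pi\ne p$, so that $\pi\ge q$, and \eqref{count} gives $|S_d|\le D$. Consider the integers
$$X=\sum_{g\in S_d}\max\bigl(1,p^{v_i}u(g)\bigr)\qquad\text{and}\qquad X_0=\sum_{k<i}p^{v_i-v_k}(n_k-1).$$
We apply Lemma \ref{chain} with
$$\mathcal{D}=\{1,\pi,\pi p,\dots,\pi p^{v_i},\pi p^{v_i}n'_1,\dots,\pi p^{v_i}n'_{i-1},n_i,\dots,n_r\},$$
with $a_k=\pi p^{v_i-v_k}$ for $k<i$ and $a_k=1$ for $k\ge i$, and with $m(g)=\pi\max(1,p^{v_i}u(g))$ on $S_d$ and $m(g)=1$ elsewhere. We obtain
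$$\pi X+|S|-|S_d|\le\pi X_0+\mathsf{d}^*(G)-D.$$
Hence $\pi(X-X_0)\le\mathsf{d}^*(G)-|S|<\pi$, so that $X\le X_0$. Dividing by $p^{v_i}$ gives \eqref{goal}, which completes the proof.
\end{proof}

\section{A concluding remark}\label{sec remark}

Because of the compactness argument of Section \ref{sec transfer}, we obtain no explicit value of $c(r)$ for $r\ge3$. One can take $c(r)=2$ for $r\le2$, and one cannot for $r\ge5$. We do not know whether one can for $r=3$ or $r=4$. Note that Conjecture \ref{conj} in rank three would imply that the Davenport constant of $C_n^3$ equals $3n-2$ for every $n$, which is still open. By Theorem \ref{main}, the order of any counterexample of rank three or four is divisible by a prime from a fixed finite set.

\begin{thebibliography}{99}

\bibitem{AD} N.~Alon and M.~Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

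\bibitem{GGG} W.~Gao, A.~Geroldinger and D.~J.~Grynkiewicz, \emph{Inverse zero-sum problems III}, Acta Arith. \textbf{141} (2010), 103--152.

\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{Gero} A.~Geroldinger, \emph{The cross number of finite abelian groups}, J. Number Theory \textbf{48} (1994), 219--223.

\bibitem{GQW} A.~Geroldinger, Y.~Qu and G.~Wang, \emph{On the order of elements in extremal minimal zero-sum sequences}, arXiv:2611.02063.

\bibitem{Girard} B.~Girard, \emph{Inverse zero-sum problems and algebraic invariants}, Acta Arith. \textbf{135} (2008), 231--246; arXiv:0806.3676.

\bibitem{Huneke} C.~Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. \textbf{107} (1992), 203--223.

\bibitem{Olson} J.~E.~Olson, \emph{A combinatorial problem on finite Abelian groups I, II}, J. Number Theory \textbf{1} (1969), 8--10 and 195--199.

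\bibitem{PRT} C.~G.~Pop, G.~C.~Rad and G.~C.~\c{T}urca\c{s}, \emph{Integral zero-sum incidence identities and Davenport constants in rank three}, arXiv:2611.20197.

\bibitem{Reiher} C.~Reiher, \emph{A proof of the theorem according to which every prime number possesses Property B}, Ph.D. thesis, Universit\"at Rostock, 2010.

\bibitem{Schmid} W.~A.~Schmid, \emph{Inverse zero-sum problems II}, Acta Arith. \textbf{143} (2010), 333--343.

\bibitem{Wang} G.~Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878.

\bibitem{Wilson} R.~M.~Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to coding theory}, Discrete Math. \textbf{306} (2006), 3154--3165.

\bibitem{Zakharov} D.~Zakharov, \emph{Convex geometry and the Erd\H{o}s--Ginzburg--Ziv problem}, arXiv:2002.09892.

\end{thebibliography}

\end{document}
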